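\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{proposition}[theorem]{\sc Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{remarks}[theorem]{\sc Remarks}
\newtheorem{examples}[theorem]{\sc Examples}

\newcommand\bC{{\mathbb C}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cA{{\mathcal A}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\cP{{\mathcal P}}
\newcommand\fm{{\mathfrak m}}
\newcommand\Ext{{\rm Ext}}
\newcommand\Pic{{\rm Pic}}
\newcommand\Tr{{\rm Tr}}
\newcommand\cExt{{\mathcal E}{\it xt}}
\newcommand\cHom{{\mathcal H}{\it om}}

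\title{Zero loci in threefolds and the diagonal\\
of an abelian threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the abelian threefolds whose diagonal is the zero scheme of a
section of a vector bundle of rank three. This solves in dimension three a
problem studied by Pragacz, Srinivas and Pati, and by Debarre. The answer
follows from a parity criterion for a finite subscheme of an arbitrary smooth
projective threefold to be such a zero scheme. The bundles are obtained from
triple structures on curves.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A smooth variety $X$ of dimension $n$ is said to have the \emph{diagonal
property}, if the diagonal of $X \times X$ is the zero scheme of a section of a
vector bundle of rank $n$. Curves and Grassmannians have this property, and
it is preserved by products; the Koszul complex of the section then provides a
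resolution of the diagonal. The problem of finding the varieties with the
diagonal property was taken up by Pragacz, Srinivas and Pati in \cite{PSP08}
(see \cite{KP15, MN24} for later work on flag bundles and on spaces of
divisors). They observed that an algebraic group has this property if and only
if one of its points is the zero scheme of a section of a bundle of rank $n$.

For abelian varieties, the following results are found in \cite{PSP08} and in
the work of Debarre \cite{De08}:

\smallskip

\noindent
{\rm (i)} Abelian surfaces have the diagonal property, by Serre's construction.

\noindent
{\rm (ii)} So have Jacobians of curves; one uses their Picard bundles.

\noindent
{\rm (iii)} In each dimension $n \geq 3$, the property fails for the very
general complex abelian variety with a polarization of a suitable non-principal
type, since no bundle of rank $n$ has top Chern class $1$.

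\smallskip

Thus, the first unsettled dimension is three. The obstruction in (iii) is
numerical, and the difficulty is to produce a section with a single zero when
that obstruction vanishes: Serre's construction applies in codimension two,
and Picard bundles are special to Jacobians. In this article, we give a
complete answer in dimension three, in all characteristics. We denote by
$\widehat{A}$ the dual of an abelian variety $A$, and by
$\varphi_D : A \to \widehat{A}$ the homomorphism attached to a divisor $D$.

\begin{theorem}\label{thm:main}
For an abelian variety $A$ of dimension three, the following conditions are
equivalent:

\smallskip

\noindent
{\rm (a)} $A$ has the diagonal property.

\smallskip

\noindent
{\rm (b)} Some vector bundle of rank three on $A$ has odd third Chern class.

\smallskip

\noindent
{\rm (c)} Some divisor and some curve in $A$ have odd intersection number.

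\smallskip

\noindent
{\rm (d)} There are divisors $D$ on $A$ and $D'$ on $\widehat{A}$ such that the
trace of the endomorphism $\varphi_{D'} \circ \varphi_D$ is congruent to $2$
modulo $4$.

\smallskip

If $A$ has Picard number one, then one may add to this list:

\smallskip

\noindent
{\rm (e)} $A$ has a polarization of odd degree.
\end{theorem}

For example, a very general complex abelian threefold with a polarization of
type $(1,d_1,d_2)$, where $d_1$ divides $d_2$, has the diagonal property exactly
when $d_2$ is odd. For $d_2 > 1$ such a threefold has no principal
polarization. As far as we know, this yields the first simple abelian varieties
of dimension greater than two which have the diagonal property and are not
Jacobians. We also show that a connected algebraic group which is not an
abelian variety always has the diagonal property (Proposition \ref{prop:nc});
this was known for affine groups, see \cite{PSP08}. The problem is thereby
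solved for all connected algebraic groups of dimension at most three.

The essential implication of Theorem \ref{thm:main} is (c)$\Rightarrow$(a). It
is a special case of a result that holds on every threefold:

\begin{theorem}\label{thm:zero}
Let $X$ be a smooth projective threefold, and $Z \subset X$ a finite subscheme
which is a local complete intersection. In characteristic $2$, assume that $Z$
is curvilinear (e.g., reduced). Then $Z$ is the zero scheme of a section of a
vector bundle of rank three if and only if either the length of $Z$ is even, or
some divisor and some curve in $X$ have odd intersection number.
\end{theorem}

The corresponding question for surfaces is answered by Serre's construction,
see \cite{GH78}. For smooth affine varieties of any dimension, it is answered by
a theorem of Murthy \cite{Mur94}. In both cases there is no obstruction, as long
as the determinant of the bundle is not prescribed. On a projective threefold,
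we also find which determinants occur, modulo squares (Theorem \ref{thm:det}).

The proof of Theorem \ref{thm:zero} applies Serre's construction twice. A
bundle with a section vanishing along $Z$ is an extension of a reflexive sheaf
$F$ of rank two such that $\cExt^1(F,\cO_X) \cong \cO_Z$ (Lemma \ref{lem:ref}).
By the correspondence of Hartshorne \cite[Section 4]{Ha80}, such a sheaf comes
from a curve $Y \subset X$ and a section of a twist of $\omega_Y$ with cokernel
$\cO_Z$. We take for $Y$ a structure of multiplicity three on an integral curve
$\Gamma$ containing $Z$ as a Cartier divisor, such that $Y$ is a local complete
intersection precisely outside $Z$. All that is required of $\Gamma$ is then that
a certain line bundle be a square (Proposition \ref{prop:triple}), and this is
the origin of the parity condition.

The idea of thickening a curve so as to adjust its dualizing sheaf is due to
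Ferrand \cite{Fe75}, and the triple structures that we use are those of
B\u{a}nic\u{a} and Forster \cite{BF86} when $\Gamma$ is smooth. The closest
earlier result is that of B\u{a}nic\u{a} and Putinar \cite{BP87}, obtained by
methods of the same kind: on a complex projective threefold, every topological
vector bundle with algebraic Chern classes has an algebraic structure. Over
$\bC$, it gives bundles with $c_3 = 1$ under condition (c); Theorem
\ref{thm:zero} provides in addition a section, with a prescribed zero scheme.
The necessity of the parity condition is a consequence of the Riemann--Roch
theorem, as in \cite{De08}. The equivalence (c)$\Leftrightarrow$(d) uses an
argument from Grabowski's proof of the integral Hodge conjecture for abelian
threefolds \cite{Gr04}.

Our construction is specific to dimension three (Remark \ref{rem:triple} (ii)).
In particular, it does not decide the question, which arises from \cite{De08},
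whether the diagonal property singles out the Jacobians among the principally
polarized abelian varieties of Picard number one and dimension at least four.

\bigskip

\noindent
{\bf Notation and conventions.}
The ground field $k$ is algebraically closed, of any characteristic. Varieties
are integral, and a \emph{threefold} is a smooth variety of dimension three. A
\emph{curve} is a projective scheme of pure dimension one. Algebraic groups are
smooth. We identify vector bundles with locally free sheaves.

A finite subscheme $Z$ of a smooth variety $V$ is called a \emph{zero locus}, if
it is the zero scheme of a section of a vector bundle of rank $\dim(V)$. Then
$Z$ is a local complete intersection, abbreviated to l.c.i. We denote the length
of $Z$ by $\ell(Z)$, and we say that $Z$ is \emph{curvilinear} if its tangent
spaces have dimension at most one.

In Section \ref{sec:zero}, $X$ denotes a projective threefold with canonical
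class $K_X$, and $\cO_X(1)$ a very ample line bundle with class $H$. Classes of
$0$-cycles are identified with their degrees. For abelian varieties, we refer
to \cite{Mum70}.

\section{Zero loci}
\label{sec:zero}

\subsection{Reduction to sheaves of rank two}
\label{subsec:red}

Recall that a reflexive sheaf on $X$ is locally free outside a finite set, and
has projective dimension at most one at every point; conversely, a coherent
sheaf with these two properties is reflexive (see \cite[Section 1]{Ha80}). Also,
for coherent sheaves $F$ and $G$ we have an exact sequence
\begin{equation}\label{eqn:loc}
\Ext^1(F,G) \longrightarrow H^0\big(X,\cExt^1(F,G)\big) \longrightarrow
H^2\big(X,\cHom(F,G)\big).
\end{equation}
We begin with a standard form of Serre's construction:

\begin{lemma}\label{lem:ref}
Let $Z \subset X$ be a finite subscheme, and $F$ a reflexive sheaf of rank two
such that $\cExt^1(F,\cO_X) \cong \cO_Z$. Let $N$ be a line bundle such that
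$H^2(X,F^{\vee} \otimes N) = 0$. Then $Z$ is the zero scheme of a section of a
vector bundle of rank three with determinant $\det(F) \otimes N^{-2}$.
\end{lemma}

\begin{proof}
As $Z$ is finite, we have $\cExt^1(F,N) \cong \cO_Z$. By (\ref{eqn:loc}), a
generator of this sheaf comes from an extension
$$
0 \longrightarrow N \longrightarrow E' \longrightarrow F \longrightarrow 0.
$$
In the resulting exact sequence
$$
\cHom(E',N) \longrightarrow \cO_X \longrightarrow \cExt^1(F,N)
\longrightarrow \cExt^1(E',N) \longrightarrow 0,
$$
the second map is surjective, with kernel the ideal sheaf $I_Z$. So
$\cExt^1(E',N) = 0$. Since $E'$ has projective dimension at most one, it is
locally free. The inclusion $N \to E'$ is a section of
$E := E' \otimes N^{-1}$, and the ideal of its zero scheme is the image of the
first map, that is, $I_Z$. Finally,
$\det(E) = \det(F) \otimes N \otimes N^{-3}$.
\end{proof}

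Next, we record the well-known congruence that gives the obstruction:

\begin{lemma}\label{lem:rr}
Every vector bundle $E$ of rank three on $X$ satisfies
$$
c_3(E) \equiv \big( c_1(E) - K_X \big) \cdot c_2(E) \pmod 2.
$$
\end{lemma}

\begin{proof}
Write $c_i$ for $c_i(E)$. The Chern character of $[E] - [\det(E)] - 2[\cO_X]$
equals $- c_2 + \frac{1}{2}(c_3 - c_1 c_2)$. By the Riemann--Roch theorem, we
obtain
$$
\chi(E) - \chi(\det(E)) - 2 \chi(\cO_X) =
\tfrac{1}{2} \big( c_3 - c_1 \cdot c_2 + K_X \cdot c_2 \big),
$$
and the left-hand side is an integer.
\end{proof}

\subsection{Triple structures}
\label{subsec:triple}

Let $\Gamma \subset X$ be an l.c.i.\ curve with ideal sheaf $I$. Then $I/I^2$ is
a vector bundle of rank two on $\Gamma$; we denote its dual by $\cN$. For any
line bundles $\cP$ on $\Gamma$ and $M$ on $X$, we have
\begin{equation}\label{eqn:fund}
\cExt^2(\cP,M^{-1}) \cong \cP^{-1} \otimes \det(\cN) \otimes M^{-1},
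\qquad \cExt^i(\cP,M^{-1}) = 0 \quad (i \neq 2),
\end{equation}
where the $\cExt$ sheaves are taken over $\cO_X$. We now come to the main step:

\begin{proposition}\label{prop:triple}
Let $Z$ be an effective Cartier divisor on $\Gamma$, and $L$ a line bundle on
$X$. Assume that $\det(\cN) \otimes L^{-1} \otimes \cO_{\Gamma}(-Z)$ is a square
in $\Pic(\Gamma)$. Then for every $m \gg 0$ there exists a reflexive sheaf $F$ of
rank two on $X$ such that
$$
\cExt^1(F,\cO_X) \cong \cO_Z, \qquad \det(F) \cong L(-2m).
$$
\end{proposition}

\begin{proof}
Choose a square root $\cL_0$, and put $\cL := \cL_0(m)$ and $M := L(-2m)$. Then
\begin{equation}\label{eqn:det}
\det(\cN) \otimes M^{-1} \cong \cL^2(Z).
\end{equation}
For $m \gg 0$, the bundle $\cN \otimes \cL$ is globally generated, we have
$H^2(X,M^{-1}) = 0$, and
\begin{equation}\label{eqn:van}
H^1\big(\Gamma, \det(\cN) \otimes \cL^3\big) = H^1\big(\Gamma,\cL(Z)\big)
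= H^1\big(\Gamma,\cL^2(Z)\big) = 0.
\end{equation}
We denote by $z$ the canonical section of $\cO_{\Gamma}(Z)$.

We first construct a curve $Y$ with support $\Gamma$. Since the rank of
$\cN \otimes \cL$ exceeds the dimension of $\Gamma$, a general section of that
bundle has no zero. It yields an exact sequence
$$
0 \longrightarrow \cK \longrightarrow I/I^2 \longrightarrow \cL
\longrightarrow 0,
$$
where $\cK = \det(\cN)^{-1} \otimes \cL^{-1}$. Let $J \subset I$ be the preimage
of $\cK$. Then $I^3 \subset IJ \subset I^2$, and $I^2/IJ$ is the quotient of
$I^2/I^3 = {\rm Sym}^2(I/I^2)$ by $\cK \cdot (I/I^2)$. So multiplication
identifies $\cL^2$ with $I^2/IJ$, and we obtain an exact sequence of
$\cO_{\Gamma}$-modules
$$
0 \longrightarrow \cL^2 \longrightarrow J/IJ \longrightarrow \cK
\longrightarrow 0.
$$
By (\ref{eqn:van}), we have $H^1(\Gamma,\cK^{-1} \otimes \cL^2) = 0$. This has two
consequences: the above sequence splits, and there is a map $\cK \to \cL^2(Z)$
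which is an isomorphism at all points of $Z$. As $z : \cL^2 \to \cL^2(Z)$ is an
isomorphism at the remaining points, we get a surjection
$$
\beta : J/IJ \cong \cL^2 \oplus \cK \longrightarrow \cL^2(Z)
$$
that restricts to $z$ on $\cL^2$. Define $Y$ by taking for $I_Y$ the kernel of the
composite map $J \to J/IJ \to \cL^2(Z)$.

The sheaf of algebras $\cO_Y$ is filtered by the ideals
$$
\cA^0 = \cO_Y, \quad \cA^1 = I/I_Y, \quad \cA^2 = J/I_Y, \quad
\cA^i = 0 \ \ (i \geq 3).
$$
We have $\cA^i \cA^j \subset \cA^{i+j}$, and the quotients
$\cP_i := \cA^i/\cA^{i+1}$ are line bundles on $\Gamma$ for $i \leq 2$, namely
$$
\cP_0 = \cO_{\Gamma}, \qquad \cP_1 = \cL, \qquad \cP_2 = \cL^2(Z).
$$
In particular, $Y$ is Cohen--Macaulay. By construction,
\emph{the multiplication $\cP_1 \otimes \cP_1 \to \cP_2$ is given by $z$.}

Next, we consider the twisted dualizing sheaf
$\omega := \cExt^2(\cO_Y,M^{-1})$. Since $Y$ is Cohen--Macaulay of codimension two,
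we have $\cExt^2(\cP,M^{-1}) = \cHom(\cP,\omega)$ for every coherent
$\cO_Y$-module $\cP$. For $0 \leq i \leq 3$, let
$$
\omega^i := \cHom(\cO_Y/\cA^{3-i},\omega) \subset \omega
$$
be the annihilator of $\cA^{3-i}$; then $\omega^0 = \omega$ and $\omega^3 = 0$.
In view of (\ref{eqn:fund}) and (\ref{eqn:det}),
$$
\omega^i/\omega^{i+1} \cong \cHom(\cP_{2-i},\omega) \cong
\cP_{2-i}^{-1} \otimes \cL^2(Z).
$$
For $i = 0,1,2$, these sheaves are $\cO_{\Gamma}$, $\cL(Z)$ and $\cL^2(Z)$
respectively. So $H^1(X,\omega^1) = 0$ by (\ref{eqn:van}), and the section $1$ of
$\omega/\omega^1 \cong \cO_{\Gamma}$ lifts to a section
$\xi \in H^0(X,\omega)$.

We claim that
\begin{equation}\label{eqn:coker}
\omega/\cO_Y \xi \cong \cO_Z.
\end{equation}
Indeed, multiplication by $\xi$ sends $\cA^i$ to $\omega^i$, and induces on the
quotients the maps
$$
\xi_i : \cP_i \longrightarrow \cHom(\cP_{2-i},\omega) =
\cHom(\cP_{2-i},\omega^2), \qquad a \longmapsto (b \mapsto ab \, \xi).
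$$
By the choice of $\xi$, the map $\xi_0$ is an isomorphism. This means that
$\xi : \cP_2 \to \omega^2$ is an isomorphism. So $\xi_i$ is identified with the map
$\cP_i \to \cHom(\cP_{2-i},\cP_2)$ given by multiplication. The latter is an
isomorphism for $i = 0$ and $i = 2$, and equals $z : \cL \to \cL(Z)$ for $i = 1$.
By the snake lemma, the cokernel of $\xi : \cO_Y \to \omega$ is
$\cL(Z)/\cL \cong \cO_Z$, as claimed.

To conclude, note that $\cHom(I_Y \otimes M,\cO_X) = M^{-1}$ and
$\cExt^1(I_Y \otimes M,\cO_X) = \omega$. As $H^2(X,M^{-1}) = 0$, the sequence
(\ref{eqn:loc}) shows that $\xi$ comes from an extension
$$
0 \longrightarrow \cO_X \longrightarrow F \longrightarrow I_Y \otimes M
\longrightarrow 0.
$$
The sheaf $F$ has rank two and determinant $M$. Its projective dimension is at
most one, since this holds for $I_Y$. Moreover, $\cExt^1(F,\cO_X)$ is the cokernel
of $\xi : \cO_X \to \omega$, hence is isomorphic to $\cO_Z$ by (\ref{eqn:coker}).
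Thus, $F$ is locally free outside $Z$, and is reflexive.
\end{proof}

\begin{remarks}\label{rem:triple}
(i) Near a point of $Z$, one may choose generators $f,g$ of $I$ and an equation $h$
of $Z$ in $\Gamma$ so that $J = (f,g^2)$ and $I_Y = (f^2, \, fg, \, g^2 - fh)$.
These are the maximal minors of the matrix
$$
\begin{pmatrix} f & g & h \\ 0 & f & g \end{pmatrix},
$$
whose first row generates $I_Z$.

\smallskip

\noindent
(ii) In a projective variety of dimension at least four, a subvariety $\Gamma$ of
codimension two has dimension at least two. Then every section of
$\cN \otimes \cL$ has zeros once $\cL$ is sufficiently ample, and the first step
of the above construction fails.
\end{remarks}

\subsection{Curves through a finite subscheme}
\label{subsec:curves}

To apply Proposition \ref{prop:triple}, we need a curve through $Z$ whose class
is prescribed modulo $2$. We obtain it by linkage. We will use Bertini's theorem
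in the following form, valid in all characteristics (see
\cite[Th\'eor\`eme 6.3]{Jo83}): if a linear system on a smooth variety of dimension
at least two defines an immersion, then its general member is smooth and
irreducible.

\begin{lemma}\label{lem:link}
Let $Z \subset X$ be a finite l.c.i.\ subscheme, $C \subset X$ a smooth curve, and
$T \subset X$ a finite set; any of them may be empty. Assume that $C$ and $T$ do
not meet $Z$. Then there exists an integral l.c.i.\ curve $\Gamma \subset X$ such
that:

\smallskip

\noindent
{\rm (i)} $\Gamma$ contains $Z$ as a Cartier divisor, and does not meet $T$.

\smallskip

\noindent
{\rm (ii)} $D \cdot \Gamma \equiv D \cdot C \pmod 2$ for every divisor $D$ on $X$.

\smallskip

\noindent
{\rm (iii)} $\Gamma$ is smooth if $Z$ is curvilinear or empty.
\end{lemma}

\begin{proof}
At each point $x \in Z$, choose generators $f,g,h$ of $I_{Z,x}$. If $Z$ is
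curvilinear, choose them so that $f$ and $g$ are linearly independent in
$\fm_x/\fm_x^2$. Let $Z_1$ be the finite subscheme defined by the ideals
$\fm_x I_{Z,x}$. We trivialize $\cO_X(1)$ near $Z$, and view $f$ and $g$ as
functions on $Z_1$.

Let $a$ be a large even integer, and $V$ the space of those
$s \in H^0(X,I_C(a))$ whose restriction to $Z_1$ lies in $kf$. For a general
$s \in V$, that restriction is a non-zero multiple of $f$, since
$H^0(X,I_C(a))$ surjects onto $\cO(Z_1)$. The space $V$ contains
$H^0(X,I_C I_{Z_1}(a))$; hence it generates $I_C(a)$ outside $Z$, and defines an
immersion of $X \setminus (C \cup Z)$. So the surface $S$ defined by a general
$s \in V$ is smooth outside $C \cup Z$. It is also smooth along $C$: the image of
$s$ in $(I_C/I_C^2)(a)$ has no zero, as this bundle of rank two on a curve is
generated by $V$. Being an ample divisor with isolated singularities, $S$ is
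connected and normal, hence integral. Note that $C$ is a Cartier divisor on $S$.

Now let $b$ be a large integer, and $W$ the space of those sections of
$\cO_S(bH - C)$ whose restriction to $S \cap Z_1$ lies in $kg$. As above, a general
$t \in W$ restricts to a non-zero multiple of $g$, and $W$ defines an immersion of
$S \setminus Z$. Let $\Gamma$ be the divisor of $t$ in $S$. This is an l.c.i.\ curve
which does not meet $T$, and $\Gamma \setminus Z$ is smooth and irreducible. As
$\Gamma$ is Cohen--Macaulay, it is integral. Its class is $ab \, H^2 - C$, which
yields (ii).

At a point $x \in Z$, the ideal of $\Gamma$ is generated by $s$ and a lift of $t$.
These two elements span the same subspace of $I_{Z,x}/\fm_x I_{Z,x}$ as $f$ and
$g$. By Nakayama's lemma, they generate $I_{Z,x}$ together with $h$, and hence the
three of them form a regular sequence. This proves (i), and also (iii), since
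$\fm_x I_{Z,x} \subset \fm_x^2$.
\end{proof}

We can now prove a more precise form of Theorem \ref{thm:zero}:

\begin{theorem}\label{thm:det}
Let $Z \subset X$ be a finite l.c.i.\ subscheme, curvilinear if $k$ has
characteristic $2$. For a line bundle $L$ on $X$, the following are equivalent:

\smallskip

\noindent
{\rm (i)} $Z$ is the zero scheme of a section of a vector bundle of rank three
whose determinant equals $L$ modulo squares.

\smallskip

\noindent
{\rm (ii)} Either $\ell(Z)$ is even, or $(c_1(L) - K_X) \cdot C$ is odd for some
curve $C \subset X$.

\smallskip

\noindent
{\rm (iii)} There is a reflexive sheaf $F$ of rank two such that
$\cExt^1(F,\cO_X) \cong \cO_Z$, and $\det(F)$ equals $L$ modulo squares.

\smallskip

\noindent
{\rm (iv)} For every $m \gg 0$, the subscheme $Z$ is the zero scheme of a section
of a vector bundle of rank three with determinant $L(-2m)$.
\end{theorem}

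\begin{proof}
Put $D := c_1(L) - K_X$.

(i)$\Rightarrow$(ii) If $Z$ is the zero scheme of a section of $E$, then
$\ell(Z) = c_3(E)$. By Lemma \ref{lem:rr}, it follows that
$\ell(Z) \equiv D \cdot c_2(E)$ modulo $2$. When this number is odd, $D$ has odd
degree on some component of a cycle representing $c_2(E)$.

(ii)$\Rightarrow$(iii) We first find a smooth curve $C$, disjoint from $Z$, such
that $D \cdot C \equiv \ell(Z)$ modulo $2$. If $\ell(Z)$ is even, we take $C$ empty.
Suppose that $\ell(Z)$ is odd. By Kleiman's smoothing theorem
\cite[Theorem 5.8]{Kl69}, every $1$-cycle on a smooth projective threefold is
rationally equivalent to an integral combination of smooth curves. So $D$ has odd
degree on some smooth curve. Applying Lemma \ref{lem:link} to that curve, with an
empty subscheme and with $T$ the support of $Z$, we obtain the desired $C$.

A second application of Lemma \ref{lem:link} yields an integral l.c.i.\ curve
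$\Gamma$ containing $Z$ as a Cartier divisor, with
$D \cdot \Gamma \equiv \ell(Z)$ modulo $2$. By the adjunction formula, the line
bundle $\det(\cN) \otimes L^{-1} \otimes \cO_{\Gamma}(-Z)$ has degree
$$
2 p_a(\Gamma) - 2 - \big( K_X + c_1(L) \big) \cdot \Gamma - \ell(Z),
$$
which is even. Now $\Gamma$ has line bundles of degree one, and multiplication by
$2$ is surjective on the connected commutative algebraic group $\Pic^0(\Gamma)$.
Indeed, this map is \'etale in characteristic $\neq 2$; in characteristic $2$, the
curve $\Gamma$ is smooth and $\Pic^0(\Gamma)$ is an abelian variety. So our line
bundle is a square, and Proposition \ref{prop:triple} applies.

(iii)$\Rightarrow$(iv) Write $\det(F) = L \otimes P^2$, and apply Lemma
\ref{lem:ref} with $N = P(m)$.

(iv)$\Rightarrow$(i) is clear.
\end{proof}

Theorem \ref{thm:zero} follows, since every divisor class is of the form
$c_1(L) - K_X$. The obstruction disappears on open threefolds, which extends the
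three-dimensional case of Murthy's theorem beyond affine varieties:

\begin{corollary}\label{cor:open}
Let $U$ be a quasi-projective threefold which is not projective. Then every finite
l.c.i.\ subscheme of $U$ (curvilinear in characteristic $2$) is a zero locus.
\end{corollary}

\begin{proof}
By resolution of singularities in dimension three (see \cite{CP09} for positive
characteristics), $U$ is open in a projective threefold $X$. Adding to the given
subscheme a point of $X \setminus U$ if necessary, we may assume that its length is
even. Now apply Theorem \ref{thm:zero} and restrict to $U$.
\end{proof}

\begin{examples}\label{ex:three}
(i) Let $k = \bC$, and assume that $H^2(X,\cO_X) = 0$ and that $X$ is uniruled or
has trivial canonical bundle. By a theorem of Voisin \cite{Vo06}, the group
$H^4(X,\bZ)$ is generated by classes of curves. By Poincar\'e duality, a divisor
whose class is primitive modulo torsion has degree one on some $1$-cycle. In
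particular, \emph{every finite l.c.i.\ subscheme of a rationally connected
threefold, or of a Calabi--Yau threefold, is a zero locus}.

\smallskip

\noindent
(ii) Let $X \subset \bP^4$ be a smooth hypersurface, so that $\Pic(X) = \bZ H$.
Then a point of $X$ is a zero locus if and only if $X$ contains a curve of odd
degree. This holds when $X$ has odd degree, or contains a line. It fails for the
very general complex hypersurface of degree $48$, on which all curves have even
degree by a result of Koll\'ar \cite{Ko92}. On that hypersurface, any two distinct
points form a zero locus, while no single point does.
\end{examples}

\section{Diagonals}
\label{sec:diag}

\subsection{Reduction to abelian varieties}
\label{subsec:groups}

Let $G$ be a connected algebraic group with neutral element $e$. As observed in
\cite{PSP08}, \emph{$G$ has the diagonal property if and only if $e$ is a zero
locus}. Indeed, one passes from $G \times G$ to $G$ by restricting to
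$G \times \{ e \}$, and back by pulling back under $(g,h) \mapsto g h^{-1}$.

\begin{proposition}\label{prop:nc}
If $G$ is not an abelian variety, then it has the diagonal property.
\end{proposition}

\begin{proof}
By Chevalley's structure theorem, $G$ has a non-trivial closed connected affine
subgroup, and hence a closed subgroup $K$ isomorphic to $\bG_a$ or $\bG_m$. The
quotient $B := G/K$ is a smooth quasi-projective variety of dimension $n - 1$, where
$n := \dim(G)$, and the quotient map $\pi : G \to B$ is affine. Choose a very ample
line bundle $L$ on $B$, with sections $s_1, \ldots, s_{n-1}$ that have a finite set
$S$ of common zeros and generate the maximal ideal at $\pi(e)$. Also, choose a
section $t$ of some power $L^d$ such that the open subset $B_t$ is affine and
contains $S$.

The fibres over $S$ are disjoint closed subvarieties of the affine variety
$\pi^{-1}(B_t)$. So there is a regular function $u$ on $\pi^{-1}(B_t)$ whose
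restriction to $K$ has divisor $e$, and which equals $1$ on the other fibres over
$S$. For $m \gg 0$, the product $u \, \pi^*(t^m)$ extends to a section $s_n$ of
$\pi^*(L^{dm})$ on $G$. Then $(\pi^*s_1, \ldots, \pi^*s_{n-1}, s_n)$ is a section
of a sum of $n$ line bundles, with zero scheme $e$.
\end{proof}

\subsection{Abelian threefolds}
\label{subsec:ab}

From now on, $A$ denotes an abelian variety of dimension three, identified with its
bidual. For divisors $D$ on $A$ and $D'$ on $\widehat{A}$, we set
$$
\langle D, D' \rangle := \tfrac{1}{2} \, \Tr(\varphi_{D'} \circ \varphi_D),
$$
the trace being taken on a Tate module for a prime other than the characteristic.
This pairing is additive in each variable.

We will use three classical facts. First, any ample divisor $D$ on an abelian
variety is algebraically equivalent to the pull-back of a principal polarization
under an isogeny, whose degree is $\chi(\cO(D))$ (see \cite[\S 23]{Mum70}). Second,
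a principally polarized abelian threefold is a product of Jacobians with their
canonical polarizations (see \cite{OU73}). Third, if $(B,\Theta)$ is a product of
Jacobians and $b := \dim(B)$, then $\Theta^{b-1}/(b-1)!$ is numerically equivalent
to the sum $\gamma_B$ of the corresponding curves, by Poincar\'e's formula.

\begin{lemma}\label{lem:trace}
The functions $D \mapsto \langle D, D' \rangle$, where $D'$ runs over the divisors on
$\widehat{A}$, are the same as the functions $D \mapsto D \cdot \gamma$, where
$\gamma$ runs over the $1$-cycles on $A$.
\end{lemma}

\begin{proof}
Let $(B,\Theta)$ be a product of Jacobians, of any dimension $b$, and
$j : B \to A$ a homomorphism. Put $\lambda := \varphi_{\Theta}$, and let
$\widehat{\Theta}$ be a divisor on $\widehat{B}$ that defines the dual polarization
$\lambda^{-1}$. The divisor class $D' := \widehat{j}^{\,*}(\widehat{\Theta})$
satisfies $\varphi_{D'} = j \circ \lambda^{-1} \circ \widehat{j}$, and hence
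$$
\Tr(\varphi_{D'} \circ \varphi_D) =
\Tr(\lambda^{-1} \circ \widehat{j} \circ \varphi_D \circ j) =
\Tr(\lambda^{-1} \circ \varphi_{j^*D}).
$$
By the Riemann--Roch theorem, the characteristic polynomial of
$\lambda^{-1} \circ \varphi_{j^*D}$ takes at an integer $n$ the value
$$
\deg(\varphi_{n\Theta - j^*D}) = \Big( \frac{(n \Theta - j^*D)^b}{b!} \Big)^2
= n^{2b} - 2 (j^*D \cdot \gamma_B) \, n^{2b-1} + \cdots.
$$
It follows that
\begin{equation}\label{eqn:trace}
\langle D, \widehat{j}^{\,*}(\widehat{\Theta}) \rangle = D \cdot j_*(\gamma_B).
\end{equation}

Every integral curve in $A$ is a translate of some $j_*(\gamma_B)$: take for $B$ the
Jacobian of its normalization. On the other hand, every ample divisor on
$\widehat{A}$ is algebraically equivalent to some
$\widehat{j}^{\,*}(\widehat{\Theta})$, where $j$ is an isogeny, by the first two facts
recalled above. Since ample divisors generate the group of all divisors, the lemma
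follows from (\ref{eqn:trace}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a)$\Rightarrow$(b) The origin is the zero scheme of a section of a bundle $E$ of rank
three, and hence $c_3(E) = 1$.

(b)$\Rightarrow$(c) follows from Lemma \ref{lem:rr}.

(c)$\Rightarrow$(a) By Theorem \ref{thm:zero}, the origin is a zero locus.

(c)$\Leftrightarrow$(d) follows from Lemma \ref{lem:trace}.

(e)$\Rightarrow$(c) holds for any Picard number. Indeed, let $D$ be an ample divisor
such that $\deg(\varphi_D) = \chi(\cO(D))^2$ is odd. Then $D$ is algebraically
equivalent to $u^*(\Theta)$, where $u : A \to B$ is an isogeny of odd degree and
$(B,\Theta)$ is a product of Jacobians. Thus, $D \cdot u^*(\gamma_B) = 3 \deg(u)$ is
odd.

(d)$\Rightarrow$(e) Let $D$ be an ample generator of the N\'eron--Severi group of $A$.
By assumption, $\langle D, D' \rangle$ is odd for some $D'$. The pull-back of $D'$
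under $\varphi_D$ is algebraically equivalent to $nD$ for some integer $n$; this means
that
$$
\varphi_D \circ \varphi_{D'} \circ \varphi_D = n \, \varphi_D.
$$
As $\varphi_D$ is an isogeny, $\varphi_{D'} \circ \varphi_D$ is the multiplication by
$n$. So $\langle D, D' \rangle = 3n$, and $n$ is odd. Since the degree of $\varphi_D$
divides $n^6$, it is odd as well.
\end{proof}

\begin{corollary}\label{cor:isog}
If an abelian threefold $A$ has the diagonal property, then so have $\widehat{A}$ and
all abelian varieties related to $A$ by an isogeny of odd degree.
\end{corollary}

\begin{proof}
Condition (d) is symmetric in $A$ and $\widehat{A}$. Condition (c) is preserved by
pull-back under an isogeny of odd degree, and such an isogeny exists in one direction
as soon as it exists in the other.
\end{proof}

Since elliptic curves and abelian surfaces have the diagonal property, Proposition
\ref{prop:nc} and Theorem \ref{thm:main} also yield:

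\begin{corollary}\label{cor:groups}
The connected algebraic groups of dimension at most three which do not have the
diagonal property are exactly the abelian threefolds on which every divisor has even
degree on every curve.
\end{corollary}

\begin{examples}\label{ex:ab}
(i) Let $A$ be a complex abelian threefold of Picard number one, whose primitive
polarization has type $(1,d_1,d_2)$, where $d_1$ divides $d_2$. The degrees of the
polarizations of $A$ are the numbers $n^6 d_1^2 d_2^2$, where $n \geq 1$. So $A$ has
the diagonal property if and only if $d_2$ is odd, whereas $A$ is a Jacobian if and
only if $d_2 = 1$.

\smallskip

\noindent
(ii) Condition (e) is not necessary for larger Picard numbers. Indeed, let $S$ be a
complex abelian surface of Picard number one with a polarization of type $(1,2)$, and
let $C$ be an elliptic curve. Then $A := C \times S$ satisfies (c), as its two factors
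meet transversally at one point. But every polarization of $A$ is a product, since
$S$ is simple, and hence has even degree.
\end{examples}

\end{document}
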